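\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cr}{C^*_r}
\newcommand{\Zst}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Full}{\mathsf{F}(\Gamma,X)}
\newcommand{\Alt}{\mathsf{A}(\Gamma,X)}

\title[$\Zst$-stable inclusions for topological full groups]{$\Zst$-stable inclusions for topological full groups of amenable group actions}
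\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\Gamma$ be any countably infinite amenable group acting topologically freely on the Cantor set $X$. Suppose that every rigid stabilizer of the topological full group $\Full$ contains $\F_2$. We prove that $\Cr(G)$ is $\Zst$-stable for every group $G$ between the alternating group $\Alt$ and $\Full$, and that the corresponding inclusions are $\Zst$-stable. There is no restriction on the growth of $\Gamma$. This answers a question of Kerr and Petrakos, and it covers all the groups for which they proved stable rank one. The proof embeds $\Cr(\F_2)$ in the central sequence algebra. It also works for twisted group $C^*$-algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let a countable group $\Gamma$ act on the Cantor set $X$. The \emph{topological full group} $\Full$ consists of the homeomorphisms of $X$ that agree near each point with an element of $\Gamma$. Three disjoint translates of a clopen set determine an element of order three that permutes them cyclically and fixes all other points. These elements generate a normal subgroup $\Alt$, the \emph{alternating group}. It is simple if the action is minimal. It is finitely generated if in addition $\Gamma$ is finitely generated and the action is expansive~\cite{Ne19}. For a group $G$ of homeomorphisms and a nonempty open set $U$, the \emph{rigid stabilizer} $G_U$ consists of the elements that fix every point outside $U$.

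Suppose that $\Gamma$ is infinite and amenable, and that the action is \emph{topologically free}, meaning that the points with trivial stabilizer are dense. A group $G$ with $\Alt\leq G\leq\Full$ need not be amenable~\cite{EM13}. Still its von Neumann algebra has property Gamma~\cite{KTD23} and is even a McDuff factor~\cite{KP25}. The $C^*$-analogue of the McDuff property is absorption of the Jiang--Su algebra $\Zst$. Kerr and Petrakos left open whether $\Cr(G)$ is $\Zst$-stable for any of these groups~\cite[Section~1]{KP26}. They proved stable rank one for the $C^*$-simple examples of Kerr and Tucker-Drob with $\Gamma$ torsion-free. In those examples every rigid stabilizer contains the free group $\F_2$. We show that this property alone implies $\Zst$-stability.

Following~\cite{Sa25}, call a unital inclusion $D\subseteq A$ of separable $C^*$-algebras \emph{$\Zst$-stable} if it is isomorphic to $D\otimes\Zst\subseteq A\otimes\Zst$. Its \emph{intermediate inclusions} are the inclusions $D_1\subseteq A_1$ with $D\subseteq D_1\subseteq A_1\subseteq A$.

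\begin{theoremx}\label{t:A}
Let a countably infinite amenable group $\Gamma$ act topologically freely on the Cantor set $X$. Suppose that every rigid stabilizer of $\Full$ contains $\F_2$. Then $\Cr(\Alt)\subseteq\Cr(\Full)$ is $\Zst$-stable, and so is every intermediate inclusion. In particular $\Cr(G)$ is $\Zst$-stable whenever $\Alt\leq G\leq\Full$.
\end{theoremx}

Nothing is assumed about the growth of $\Gamma$ or the size of its F{\o}lner sets. Theorem~\ref{t:A} applies to every group in~\cite[Theorem~A]{KP26} and implies that theorem (Corollary~\ref{c:ridge}). Already for $\Gamma=\Z\wr\Z$ it gives uncountably many finitely generated simple groups with $\Zst$-stable reduced $C^*$-algebra.

Our starting point is Omland's proof that the reduced $C^*$-algebra of the infinite braid group is $\Zst$-stable~\cite[Theorem~2.1]{Om26}. There every finite set commutes with a copy of $\F_2$, and $\Cr(\F_2)$ contains $\Zst$ unitally~\cite{ThW14}. In an infinite finitely generated simple group a generating set has trivial centralizer, so this cannot be used directly. However a topological full group as above contains commuting copies of $\F_2$ supported near the points of an orbit. A given finite set permutes these copies instead of centralizing them. We show that this is enough.

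Let $H\leq G$ and let $G$ act on a set $I$. We say that $H$ has \emph{free subgroups along $I$} if for all finite sets $S\subseteq G$ and $F\subseteq I$ there are embeddings $\iota_i\colon\F_2\to H$ for $i\in F$, with pairwise commuting images, such that
\[
s\,\iota_i(w)\,s^{-1}=\iota_{si}(w)\qquad\text{whenever }w\in\F_2,\ s\in S,\text{ and }i,si\in F.
\]
We call the action \emph{tileable} if it has very invariant finite sets in which moderately invariant sets of bounded size fill a definite proportion. The precise definition is in Section~\ref{sec:tuples}. For a $C^*$-algebra $A$ write $A_\infty=\ell^\infty(\N,A)/c_0(\N,A)$.

\begin{theoremx}\label{t:B}
Let $H\leq G$ be countable groups. Suppose that $G$ has a tileable action on a countable set $I$ and that $H$ has free subgroups along $I$. Then $\Cr(\F_2)$ embeds unitally in $\Cr(H)_\infty\cap\Cr(G)'$. Hence $\Cr(H)\subseteq\Cr(G)$ is $\Zst$-stable, and so is every intermediate inclusion.
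\end{theoremx}

The trivial action on $\N$ gives back Omland's criterion. The other close result is the $\Zst$-stability of the reduced $C^*$-algebra of Thompson's group $F$, due to Bruce and Geffen~\cite{BG26}. They also use commuting subalgebras that are permuted by the group. In their case the permutations form a copy of $\Z$, so equivariant $\Zst$-stability for amenable groups applies. In Theorem~\ref{t:A} the permutations generate a nonamenable group, and equivariant $\Zst$-stability can fail for such groups~\cite{GL21}.

The main new step is combinatorial (Proposition~\ref{p:tuples}). We find two almost invariant families of tuples in $I$ such that every member of the first meets every member of the second. A tuple in the first family has positive density in a large F{\o}lner set, and its entries move in step. A tuple in the second is a short random sample of that set. Sums over the two families then become almost invariant elements that are freely independent.

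The analytic steps adapt known methods. Sums over F{\o}lner sets and the central limit theorem were used to produce almost invariant elements in~\cite{KT08,KTD23}. Section~\ref{sec:semicircular} uses an equivariant form of the tensor model of Magee and Thomas~\cite{MT23}. Section~\ref{sec:criterion} passes from the trace norm to the operator norm by a quantitative form of the quasicentral approximate unit argument of~\cite{Ka88,KR14}, and proves Theorem~\ref{t:B}. Theorem~\ref{t:A} follows in Section~\ref{sec:full}. Section~\ref{sec:twists} adds two-cocycles, and Section~\ref{sec:more} gives further examples.

\section{Tiles and tuples}\label{sec:tuples}

Let a countable group $G$ act on a set $I$. Let $S\subseteq G$ be finite and let $\delta>0$. An \emph{$(S,\delta)$-tile} is a finite set $T\subseteq I$ with $\lvert T\rvert\geq1/\delta$ and $\lvert sT\setminus T\rvert\leq\delta\lvert T\rvert$ for all $s\in S$. The action is \emph{tileable} if for all $S$ and $\delta$ there are $N\in\N$ and $c\in(0,1]$ with the following property. For every finite $S'\subseteq G$ and every $\delta'>0$, some $(S',\delta')$-tile $F$ contains at least $c\lvert F\rvert$ pairwise disjoint $(S,\delta)$-tiles with at most $N$ elements each.

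\begin{lemma}\label{l:amenable}
Let $\Gamma$ be an infinite amenable group. Let $G$ act on the set $\Gamma$ so that $\{g(\gamma)\gamma^{-1}:\gamma\in\Gamma\}$ is finite for every $g\in G$. Then the action is tileable.
\end{lemma}

\begin{proof}
For finite $S\subseteq G$ put $E_S=\{s(\gamma)\gamma^{-1}:s\in S,\ \gamma\in\Gamma\}$. Choose a finite $T\subseteq\Gamma$ with $\lvert T\rvert\geq1/\delta$ and $\lvert E_ST\setminus T\rvert\leq\delta\lvert T\rvert$. Since $s(T\gamma)\subseteq E_ST\gamma$ for $s\in S$, every right translate $T\gamma$ is an $(S,\delta)$-tile. Given $S'$ and $\delta'$, a sufficiently left invariant finite set $F\subseteq\Gamma$ is an $(S',\delta')$-tile and satisfies $T\gamma\subseteq F$ for at least half of all $\gamma\in F$. If $T\gamma$ meets $T\gamma'$, then $\gamma'\in T^{-1}T\gamma$. So a maximal disjoint family of these translates has at least $\lvert F\rvert/(2\lvert T\rvert^2)$ members. Take $N=\lvert T\rvert$ and $c=1/(2N^2)$.
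\end{proof}

A \emph{tuple} is a nonempty finite sequence $t=(t_1,\dotsc,t_p)$ of distinct points of $I$. The group $G$ acts on tuples entrywise. Two tuples \emph{meet} if some point occurs in both, possibly in different positions. Otherwise they are \emph{disjoint}. For a nonempty finite set $\cA$ of tuples, let $\theta(\cA)$ be the probability that two independent uniformly chosen members of $\cA$ meet.

\begin{proposition}\label{p:tuples}
Suppose that the action is tileable. Let $S\subseteq G$ be finite and symmetric with $e\in S$. Let $0<\delta<1$ and let $R\geq1$ be an integer. Then there are nonempty finite sets $\cA$ and $\cB$ of tuples with the following properties.
\begin{itemize}
\item[(a)] $\lvert s\cA\setminus\cA\rvert\leq\delta\lvert\cA\rvert$ and $\lvert s\cB\setminus\cB\rvert\leq\delta\lvert\cB\rvert$ for all $s\in S$.
\item[(b)] $\theta(\cA)\leq\delta$ and $\theta(\cB)\leq\delta$.
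\item[(c)] If $t\in S^R\cA$ and $t'\in S^R\cB$, then $t\neq t'$ and $t$ meets $t'$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $N$ and $c$ for $(S,\delta)$. Put $Q=N2^{\lvert S\rvert N^2}$ and $c_0=c/Q$. Choose $k\geq1$ and then $\delta'$ such that
\[
N\lvert S\rvert^{2R}(1-c_0/2)^k\leq\frac{\delta}{8},\qquad \delta'=\min\Bigl\{\frac{c_0}{2k},\frac{\delta}{8k^2}\Bigr\}.
\]
Let $F$ be an $(S^{2R},\delta')$-tile that contains at least $c\lvert F\rvert$ pairwise disjoint $(S,\delta)$-tiles with at most $N$ elements each.

Enumerate each of these small tiles as $T=\{T(1),\dotsc,T(n)\}$. Its \emph{type} consists of $n$ and the set of triples $(s,a,b)$ with $s\in S$ and $sT(a)=T(b)$. There are at most $Q$ types. So there are $p\geq c_0\lvert F\rvert$ tiles $T_1,\dotsc,T_p$ of the same type. Let $n$ be their size, and let $\cA$ consist of the tuples
\[
t^a=(T_1(a),\dotsc,T_p(a)),\qquad 1\leq a\leq n.
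\]
They are pairwise disjoint, so $\theta(\cA)=1/n\leq\delta$. If $s\in S$ and $sT_1(a)=T_1(b)$, then $st^a=t^b$ because the types agree. Hence $\lvert s\cA\setminus\cA\rvert\leq\lvert sT_1\setminus T_1\rvert\leq\delta\lvert\cA\rvert$.

Let $\cB$ consist of the elements of $F^k$ that have distinct entries and meet every tuple in $S^{2R}\cA$. There are at most $N\lvert S\rvert^{2R}$ tuples in $S^{2R}\cA$. Each has at least $p-\delta'\lvert F\rvert\geq c_0\lvert F\rvert/2$ entries in $F$. So a uniformly chosen element of $F^k$ misses one of them with probability at most $\delta/8$. It has a repeated entry with probability at most $k^2/\lvert F\rvert\leq\delta/8$. Thus $\lvert F^k\setminus\cB\rvert\leq\delta\lvert F\rvert^k/4$, and in particular $\lvert\cB\rvert\geq\lvert F\rvert^k/2$. For $s\in S$ we get
\[
\lvert s\cB\setminus\cB\rvert\leq\lvert(sF)^k\setminus F^k\rvert+\lvert F^k\setminus\cB\rvert\leq(k\delta'+\delta/4)\lvert F\rvert^k\leq\delta\lvert\cB\rvert.
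\]
Two independent elements of $F^k$ have a common point with probability at most $k^2/\lvert F\rvert$. Hence $\theta(\cB)\leq4k^2/\lvert F\rvert\leq\delta$. This proves (a) and (b).

Finally let $t\in\cA$, $t'\in\cB$, and $g,h\in S^R$. Then $h^{-1}gt$ meets $t'$, so $gt$ meets $ht'$. These two tuples have different lengths, since $p\geq c_0/\delta'\geq2k$.
\end{proof}

The order of the choices matters. The density $c_0$ may be extremely small, but it is fixed before $F$. So the sample size $k$ is fixed before $F$ as well. This is why no bound on the size of F{\o}lner sets is needed.

\section{Semicircular elements}\label{sec:semicircular}

Let $G$ act on a countable set $I$. Put $q(t,t')=1$ if the tuples $t$ and $t'$ are disjoint, and $q(t,t')=0$ otherwise. In particular $q(t,t)=0$. Let $M$ be the monoid generated by all tuples, subject to $tt'=t't$ for disjoint $t$ and $t'$. Let $(\xi_w)_{w\in M}$ be the standard basis of $\ell^2(M)$ and put $\ell_t\xi_w=\xi_{tw}$. Then
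\begin{equation}\label{e:relations}
\ell_t^*\ell_{t'}=\delta_{t,t'}1+q(t,t')\ell_{t'}\ell_t^*,\qquad q(t,t')(\ell_t\ell_{t'}-\ell_{t'}\ell_t)=0.
\end{equation}
By a theorem of Crisp and Laca~\cite[Theorem~24]{CL02}, the $C^*$-algebra generated by the $\ell_t$ is the universal unital $C^*$-algebra with these relations.

Put $x_t=\ell_t+\ell_t^*$. Let $\cS$ be the unital $C^*$-algebra generated by all $x_t$. For a set $\cA$ of tuples let $\cS(\cA)$ be the unital $C^*$-subalgebra generated by the $x_t$ with $t\in\cA$. Let $\tau$ be the vector state of $\xi_e$, and write $\lVert y\rVert_2=\tau(y^*y)^{1/2}$. The action of $G$ on $M$ gives a $\tau$-preserving action $\alpha$ on $\cS$ with $\alpha_g(x_t)=x_{gt}$.

We have $\ell_t^*\xi_e=0$. Moving all adjoints to the right with~\eqref{e:relations} gives the usual Wick formula, compare~\cite{BS94}. For tuples $t^1,\dotsc,t^n$ it reads
\begin{equation}\label{e:wick}
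\tau(x_{t^1}\dotsm x_{t^n})=\sum_\rho\ \prod_{\{a,b\}\in\rho}\delta_{t^a,t^b}\prod_{\substack{\{a,b\},\{a',b'\}\in\rho\\ a<a'<b<b'}}q(t^a,t^{a'}),
\end{equation}
where $\rho$ runs through the pair partitions of $\{1,\dotsc,n\}$. For a nonempty finite set $\cA$ of tuples put $x_\cA=\lvert\cA\rvert^{-1/2}\sum_{t\in\cA}x_t$.

\begin{lemma}\label{l:fock}
The state $\tau$ is a faithful trace on $\cS$, and the following hold.
\begin{itemize}
\item[(a)] If $\cA\cap\cB=\emptyset$ and every tuple in $\cA$ meets every tuple in $\cB$, then $\cS(\cA)$ and $\cS(\cB)$ are free with respect to $\tau$.
\item[(b)] If $\theta(\cA_n)\to0$, then the distribution of $x_{\cA_n}$ converges weakly to the standard Gaussian distribution.
\end{itemize}
\end{lemma}

\begin{proof}
The right side of~\eqref{e:wick} is invariant under cyclic rotation, so $\tau$ is a trace. Induction on word length shows that $\xi_e$ is cyclic for $\cS$. If $\lVert y\rVert_2=0$, then $\lVert yz\xi_e\rVert=\lVert yz\rVert_2\leq\lVert y\rVert_2\lVert z\rVert=0$ for all $z\in\cS$. So $y=0$.

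(a) Let $y$ be a polynomial in the $x_t$ with $t\in\cA$, and suppose that $\tau(y)=0$. By~\eqref{e:relations} it is a linear combination of products $\ell_v\ell_w^*$, where $v$ and $w$ are words in $\cA$ that are not both empty. Let $\eta$ be a vector with $\ell_t^*\eta=0$ for all $t\in\cA$. Then $y\eta$ is a linear combination of vectors $\ell_v\eta$ with $v$ nonempty. Hence $y\eta\perp\xi_e$, and $\ell_{t'}^*y\eta=0$ for all $t'\in\cB$. The same holds with $\cA$ and $\cB$ interchanged. Starting from $\eta=\xi_e$, we see that every alternating product of such polynomials has trace zero.

(b) The odd moments of $x_\cA$ vanish. By~\eqref{e:wick} the moment $\tau(x_\cA^{2r})$ is a sum over pair partitions $\rho$. Label the $r$ blocks of $\rho$ independently and uniformly by members of $\cA$. The term of $\rho$ is the probability that any two crossing blocks get disjoint labels. It lies between $1-r^2\theta(\cA)$ and $1$. So the moments of $x_{\cA_n}$ converge to the Gaussian moments, which determine the distribution.
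\end{proof}

We now model $\cS$ by commuting free groups. Let $L$ be a free group of countably infinite rank. Let $L^{(I)}=\bigoplus_IL$, and let $\beta$ be the action of $G$ on $\Cr(L^{(I)})$ that permutes the coordinates. The idea of the next proof comes from~\cite{MT23}.

\begin{lemma}\label{l:model}
There is a $G$-equivariant unital $*$-homomorphism $\cS\to\Cr(L^{(I)})_\infty$.
\end{lemma}

\begin{proof}
Index the free generators of $L$ as $a_{p,j,k}$ with $1\leq j\leq p$ and $k\geq1$. Put $a_{p,j,-k}=a_{p,j,k}^{-1}$. For a tuple $t$ of length $p$ let $w_{t,k}\in L^{(I)}$ have the entry $a_{p,j,k}$ at $t_j$ for $1\leq j\leq p$, and the entry $e$ elsewhere. Fix $m\geq1$, let $k$ run through $\{\pm1,\dotsc,\pm m\}$, and put
\[
X_t^{(m)}=(2m)^{-1/2}\sum_k\lambda(w_{t,k}).
\]
Then $\beta_g(X_t^{(m)})=X_{gt}^{(m)}$.

Let $a$ be a generator or the inverse of one. Let $P_a$ be the projection of $\ell^2(L)$ onto the span of the reduced words that begin with $a$, and put $c_a=P_a\lambda(a)$. The $P_a$ are pairwise orthogonal, and
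\[
\lambda(a)=c_a+c_{a^{-1}}^*,\qquad c_a^*c_b=\delta_{a,b}(1-P_{a^{-1}}).
\]
Let $C_{t,k}$ be the operator on $\ell^2(L^{(I)})$ that acts as $c_{a_{p,j,k}}$ in the coordinate $t_j$ for each $j$, and as the identity in all other coordinates. Put $V_t^{(m)}=(2m)^{-1/2}\sum_kC_{t,k}$. We drop $m$ from the notation. We use twice that a sum of contractions with pairwise orthogonal ranges and pairwise orthogonal initial spaces is a contraction.

Expand $\lambda(w_{t,k})$ into $2^p$ terms by choosing $c_a$ or $c_{a^{-1}}^*$ in each coordinate. After summing over $k$ and normalizing, the two constant choices give $V_t$ and $V_t^*$. Any other choice uses $c_a$ in one coordinate and $c_{a^{-1}}^*$ in another. Its terms for different $k$ then have orthogonal ranges and orthogonal initial spaces. Hence
\begin{equation}\label{e:close}
\lVert X_t-V_t-V_t^*\rVert\leq2^p(2m)^{-1/2}.
\end{equation}

Next $V_t^*V_t=(2m)^{-1}\sum_kC_{t,k}^*C_{t,k}$. The projection $1-C_{t,k}^*C_{t,k}$ is at most the sum over $j$ of the projections $P_{a_{p,j,-k}}$ in the coordinates $t_j$. Summing over $k$ gives $\lVert1-V_t^*V_t\rVert\leq p/(2m)$. If $t$ and $t'$ are disjoint, then $V_t$ commutes with $V_{t'}$ and $V_{t'}^*$.

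Suppose finally that $t\neq t'$ and that $t$ meets $t'$. If $C_{t,k}^*C_{t',k'}\neq0$, then the two operators use the same letter at each common point. So $k=k'$, the tuples have the same length, and each common point has the same position in both. In that case choose $j$ with $t_j\neq t'_j$. Then $t_j$ does not occur in $t'$, and $t'_j$ does not occur in $t$. The operators $C_{t,k}^*C_{t',k}$ for different $k$ therefore have orthogonal ranges, because of the coordinate $t'_j$. They have orthogonal initial spaces, because of the coordinate $t_j$. So in all cases $\lVert V_t^*V_{t'}\rVert\leq1/(2m)$.

Thus the sequences $(V_t^{(m)})_m$ satisfy~\eqref{e:relations} in $B(\ell^2(L^{(I)}))_\infty$. By universality there is a unital $*$-homomorphism that sends $\ell_t$ to $(V_t^{(m)})_m$. By~\eqref{e:close} it sends $x_t$ to $(X_t^{(m)})_m$. Its restriction to $\cS$ is the required map.
\end{proof}

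\section{Free central sequences and \texorpdfstring{$\Zst$}{Z}-stability}\label{sec:criterion}

The elements $x_\cA$ and $x_\cB$ that come from Proposition~\ref{p:tuples} are almost invariant only in the trace norm. The next lemma corrects this. It uses a bounded number of translates, so the correction will not destroy freeness.

\begin{lemma}\label{l:norm}
Let $S\subseteq G$ be finite and symmetric with $e\in S$, and let $\varepsilon>0$. There are an integer $R\geq1$ and $\eta>0$ with the following property. Let $x\in\cS$ be a self-adjoint contraction with $\lVert\alpha_s(x)-x\rVert_2\leq\eta$ for all $s\in S$. Then the unital $C^*$-algebra generated by $\{\alpha_g(x):g\in S^R\}$ contains a self-adjoint contraction $y$ with
\[
\lVert y-x\rVert_2\leq\varepsilon\qquad\text{and}\qquad\lVert\alpha_s(y)-y\rVert\leq\varepsilon\quad\text{for all }s\in S.
\]
\end{lemma}

\begin{proof}
Put $d=\lvert S\rvert$ and $P=d^{-1}\sum_{s\in S}\alpha_s$. For given $R$ define
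\[
b=\frac{1}{4d}\sum_{s\in S}(\alpha_s(x)-x)^2,\qquad z=2^{-R}1+\sum_{n=0}^{R-1}2^{-n-1}P^n(b).
\]
Then $0\leq b\leq1$ and $2^{-R}\leq z\leq1$, and $z$ lies in the algebra in the statement. Since $P^R(b)\leq1$, we have $P(z)\leq2z$. So $\alpha_s(z)\leq2dz$ for $s\in S$. As $S$ is symmetric, also $z\leq2d\alpha_s(z)$. Put $h=-R^{-1}\log_2z$ and $y=hxh$. Then $0\leq h\leq1$. The logarithm is operator monotone, so $\lVert\alpha_s(h)-h\rVert\leq R^{-1}\log_2(2d)$.

We have $(\alpha_s(x)-x)^2\leq4db\leq8dz$. Moreover $r(\log_2r)^2\leq2$ for $0<r\leq1$. Hence $\lVert(\alpha_s(x)-x)h\rVert^2\leq8d\lVert hzh\rVert\leq16d/R^2$. It follows that
\[
\lVert\alpha_s(y)-y\rVert\leq2\lVert\alpha_s(h)-h\rVert+\lVert h(\alpha_s(x)-x)h\rVert\leq\frac{2\log_2(2d)+4\sqrt d}{R}.
\]
Fix $R$ such that the right side is at most $\varepsilon$. Now $1-h=R^{-1}\log_2(2^Rz)\leq2(2^Rz-1)$. Since $\tau$ is invariant,
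\[
\lVert1-h\rVert_2^2\leq\tau(1-h)\leq2^{R+1}\tau(b)\leq2^R\eta^2.
\]
So $\lVert y-x\rVert_2\leq2\lVert1-h\rVert_2\leq\varepsilon$ for $\eta=2^{-1-R/2}\varepsilon$.
\end{proof}

Consider finite families of elements in $C^*$-algebras with faithful tracial states. A sequence of such families \emph{converges strongly} to another one if the trace and the norm of every $*$-polynomial converge. We need the following theorem of Pisier~\cite{Pi16}, which extends one of Skoufranis~\cite{Sk15}. Suppose that $u_n\to u$ and $v_n\to v$ strongly, and that $u_n$ and $v_n$ are $*$-free for each $n$. Then $(u_n,v_n)$ converges strongly to $(u,v)$ in the reduced free product.

For a $*$-polynomial $f$ in two variables, let $\lVert f\rVert_r$ be the norm of its value at the canonical generators of $\Cr(\F_2)$.

\begin{proposition}\label{p:unitaries}
Suppose that the action of $G$ on $I$ is tileable. Then there are unitaries $u_n,v_n\in\cS$ such that
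\[
\lVert\alpha_g(u_n)-u_n\rVert\to0,\qquad\lVert\alpha_g(v_n)-v_n\rVert\to0,\qquad\lVert f(u_n,v_n)\rVert\to\lVert f\rVert_r
\]
for all $g\in G$ and all $*$-polynomials $f$.
\end{proposition}

\begin{proof}
Let $S_n$ be finite symmetric sets that contain $e$ and increase to $G$. Take $R_n$ and $\eta_n$ from Lemma~\ref{l:norm} for $S_n$ and $\varepsilon=1/n$. Then take $\cA_n$ and $\cB_n$ from Proposition~\ref{p:tuples} for $S_n$, $R_n$, and $\delta_n=\frac12\min\{\eta_n^2,1/n\}$. The $x_t$ are orthonormal with respect to $\tau$. So $\lVert\alpha_s(x_{\cA_n})-x_{\cA_n}\rVert_2^2\leq2\delta_n\leq\eta_n^2$ for $s\in S_n$.

Let $\Phi$ be the standard Gaussian distribution function. It is $1$-Lipschitz, so $\lVert\Phi(x)-\Phi(x')\rVert_2\leq\lVert x-x'\rVert_2$ for all self-adjoint $x,x'\in\cS$. Thus Lemma~\ref{l:norm} applies to $\Phi(x_{\cA_n})$ and gives an element $y_n\in\cS(S_n^{R_n}\cA_n)$. By Lemma~\ref{l:fock}(b) the distribution of $\Phi(x_{\cA_n})$ converges to Lebesgue measure on $[0,1]$. The same holds for $y_n$, since $\lVert y_n-\Phi(x_{\cA_n})\rVert_2\to0$. Put $u_n=e^{2\pi iy_n}$. Then $\lVert\alpha_g(u_n)-u_n\rVert\to0$ for all $g$, and $u_n$ converges in distribution to a Haar unitary. The convergence is strong, because the limit has the whole circle as its spectrum.

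Define $v_n\in\cS(S_n^{R_n}\cB_n)$ in the same way. By Proposition~\ref{p:tuples}(c) and Lemma~\ref{l:fock}(a), the unitaries $u_n$ and $v_n$ are $*$-free. So $(u_n,v_n)$ converges strongly to a free pair of Haar unitaries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
Fix a finite set $S\subseteq G$, a finite set $\mathcal{P}$ of $*$-polynomials, and $\varepsilon>0$. Proposition~\ref{p:unitaries} gives $u,v\in\cS$ with
\begin{equation}\label{e:local}
\lVert\alpha_s(u)-u\rVert<\varepsilon,\qquad\lVert\alpha_s(v)-v\rVert<\varepsilon,\qquad\lVert f(u,v)\rVert<\lVert f\rVert_r+\varepsilon
\end{equation}
for all $s\in S$ and $f\in\mathcal{P}$. Apply the map of Lemma~\ref{l:model} and take a late term of the representing sequences. This gives elements of $\Cr(L^{(I)})$ that satisfy~\eqref{e:local} with $\beta$ in place of $\alpha$. We call them $u$ and $v$ again. The inequalities are strict, so we may assume that $u$ and $v$ are finitely supported. Choose a finite $F\subseteq I$ such that $\Cr(L^F)$ contains $u$, $v$, and their images under $\beta_s$ for all $s\in S$.

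Take embeddings $\iota_i\colon\F_2\to H$ for $S$ and $F$. Their images commute and have trivial center. So together they define an embedding of $\F_2^F$ in $H$. Identify $L$ with $[\F_2,\F_2]$. We get a unital embedding $\iota\colon\Cr(L^F)\to\Cr(H)$ with
\[
\lambda(s)\iota(u)\lambda(s)^*=\iota(\beta_s(u))\quad\text{and}\quad\lambda(s)\iota(v)\lambda(s)^*=\iota(\beta_s(v))\qquad\text{for }s\in S.
\]
Hence $\iota(u)$ and $\iota(v)$ satisfy~\eqref{e:local} with conjugation by $\lambda(s)$ in place of $\alpha_s$.

Now let $S$ increase to $G$, let $\mathcal{P}$ increase to the set of all $*$-polynomials with coefficients in $\mathbb{Q}[i]$, and let $\varepsilon\to0$. The resulting sequences are bounded. They define $U,V\in\Cr(H)_\infty\cap\Cr(G)'$ with $\lVert f(U,V)\rVert\leq\lVert f\rVert_r$ for every $f$. So there is a unital $*$-homomorphism $\Cr(\F_2)\to\Cr(H)_\infty\cap\Cr(G)'$. It is injective because $\Cr(\F_2)$ is simple~\cite{Po75}.

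We finish as in~\cite[Section~2]{Om26}. By~\cite[Proposition~4.2 and Remark~4.3]{ThW14}, $\Zst$ embeds unitally in $\Cr(\F_2)$. So it embeds unitally in $D_\infty\cap A'$ whenever $\Cr(H)\subseteq D\subseteq A\subseteq\Cr(G)$. By~\cite[Theorem~4.4]{Sa25} this makes $D\subseteq A$ a $\Zst$-stable inclusion.
\end{proof}

\section{Topological full groups}\label{sec:full}

Let $G$ be a group of homeomorphisms of a Hausdorff space. A point is \emph{regular} if every element of $G$ that fixes it also fixes a neighborhood of it pointwise.

\begin{lemma}\label{l:along}
Let $H$ be a normal subgroup of $G$ all of whose rigid stabilizers contain $\F_2$. Let $I$ be a $G$-invariant set of regular points. Then $H$ has free subgroups along $I$.
\end{lemma}

\begin{proof}
Let $S\subseteq G$ and $F\subseteq I$ be finite. Choose a base point in each orbit that meets $F$. For $i\in F$ let $o(i)$ be the base point in its orbit, and choose $g_i\in G$ with $g_io(i)=i$. If $s\in S$ and $i,si\in F$, then $g_{si}^{-1}sg_i$ fixes $o(i)$. Choose an open neighborhood $U_o$ of each base point $o$. If these are small enough, then each $g_{si}^{-1}sg_i$ fixes $U_{o(i)}$ pointwise, and the sets $g_iU_{o(i)}$ are pairwise disjoint.

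Choose embeddings $\kappa_o\colon\F_2\to H_{U_o}$ and put $\iota_i(w)=g_i\kappa_{o(i)}(w)g_i^{-1}$. The images lie in $H$, and they commute since they have disjoint supports. The element $g_{si}^{-1}sg_i$ commutes with $H_{U_{o(i)}}$. Hence $s\iota_i(w)s^{-1}=\iota_{si}(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Put $G=\Full$ and $H=\Alt$. Let $x\in X$ have trivial stabilizer in $\Gamma$, and put $I=\Gamma x$. This set is $G$-invariant. If $g\in G$ fixes $i\in I$, then near $i$ it agrees with an element of $\Gamma$ that fixes $i$, and that element is $e$. So the points of $I$ are regular. Identify $I$ with $\Gamma$. By compactness each $g\in G$ is locally given by finitely many elements of $\Gamma$. So the action on $I$ is tileable by Lemma~\ref{l:amenable}.

Let $U$ be a nonempty open set. By topological freeness it contains a nonempty clopen set $V$ that is one of three disjoint translates. So there is $h\in H$ with $hV\cap V=\emptyset$. For $a,b\in G_V$ the element $ha^{-1}h^{-1}$ commutes with $a$ and $b$. Hence $[a,b]=[[a,h],b]\in H$. Since $G_V$ contains $\F_2$, the group $H_U$ contains a copy of $[\F_2,\F_2]$ and thus of $\F_2$. Now Lemma~\ref{l:along} and Theorem~\ref{t:B} apply.
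\end{proof}

Kerr and Petrakos describe the subshifts of Kerr and Tucker-Drob by a property that they call a \emph{specification ridge}~\cite[Definition~4.1]{KP26}.

\begin{corollary}\label{c:ridge}
Let $\Gamma$ be a countably infinite amenable group. Let $X$ be a minimal topologically free $\Gamma$-subshift on at least four symbols with a specification ridge, and let $\Alt\leq G\leq\Full$. Then $\Cr(G)$ is simple and $\Zst$-stable. In particular it has stable rank one and almost unperforated Cuntz semigroup, and it is singly generated.
\end{corollary}

\begin{proof}
By~\cite[Remark~4.2]{KP26} every rigid stabilizer contains $\F_2$ and $\Cr(G)$ is simple. So $\Cr(G)$ is $\Zst$-stable by Theorem~\ref{t:A}. It is finite, since it has a faithful trace. The remaining claims follow from~\cite[Theorems~6.7 and~4.5]{Ro04} and~\cite{ThW14}.
\end{proof}

Suppose that $\Gamma$ is also finitely generated, torsion-free, residually finite, and ICC. An example of exponential growth is $\Z\wr\Z$. Then~\cite{KTD23} provides uncountably many minimal subshifts that satisfy the hypotheses of Theorem~\ref{t:A} and have pairwise nonisomorphic alternating groups. These groups are simple and finitely generated, and their reduced $C^*$-algebras are $\Zst$-stable.

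\begin{remark}\label{r:limits}
Some nonamenability is needed in Theorem~\ref{t:A}. If $G$ is amenable, then $\Cr(G)$ has a character and is not $\Zst$-stable. We do not decide whether nonamenability of $\Alt$ alone is enough. Tileability cannot be dropped from Theorem~\ref{t:B} either. By Lemma~\ref{l:along}, Thompson's group $V$ has free subgroups along the orbit of any regular point. But $V$ is not inner amenable~\cite{HO17}, so $\Cr(V)$ is not $\Zst$-stable~\cite[Proposition~2.2]{Om26}.
\end{remark}

\section{Two-cocycles}\label{sec:twists}

Let $\sigma\colon G\times G\to\T$ be a normalized two-cocycle, and let $\lambda_\sigma(g)$ be the canonical unitaries in $\Cr(G,\sigma)$. As in~\cite[Section~5]{Om26}, the scalars that $\sigma$ introduces disappear on commutator subgroups.

\begin{theorem}\label{t:twisted}
Let $H\leq G$ be as in Theorem~\ref{t:B}, and let $\sigma$ be a two-cocycle on $G$. Then $\Cr(\F_2)$ embeds unitally in $\Cr(H,\sigma)_\infty\cap\Cr(G,\sigma)'$. Hence $\Cr(H,\sigma)\subseteq\Cr(G,\sigma)$ is $\Zst$-stable, and so is every intermediate inclusion.
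\end{theorem}

\begin{proof}
Only the map $\iota$ in the proof of Theorem~\ref{t:B} has to be changed. Since $\F_2$ is free, there are unitary representations $\pi_i$ of $\F_2$ with $\pi_i(w)\in\T\lambda_\sigma(\iota_i(w))$. For $i\neq j$ and fixed $w'$, the group commutator of $\pi_i(w)$ and $\pi_j(w')$ is a scalar. As a function of $w$ it is a character. For $s\in S$ and $i,si\in F$, the representations $\lambda_\sigma(s)\pi_i(\cdot)\lambda_\sigma(s)^*$ and $\pi_{si}$ also differ by a character. All these characters are trivial on $L=[\F_2,\F_2]$. So the $\pi_i$ combine to a representation of $L^F$, and conjugation by $\lambda_\sigma(s)$ carries its factor at $i$ to its factor at $si$. Every nontrivial element of $L^F$ is sent to a unitary of trace zero. As the canonical trace is faithful, the representation extends to an embedding $\iota\colon\Cr(L^F)\to\Cr(H,\sigma)$.
\end{proof}

The hypotheses of Theorem~\ref{t:B} pass from $G$ to any subgroup that contains $H$. So in Theorem~\ref{t:A} the algebra $\Cr(G,\sigma)$ is $\Zst$-stable for every two-cocycle $\sigma$ on the intermediate group $G$.

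\section{Hyperfinite actions and wreath products}\label{sec:more}

Theorem~\ref{t:B} also applies when no amenable group is given in advance.

\begin{proposition}\label{p:more}
In each of the following cases $\Cr(G,\sigma)$ is $\Zst$-stable for every two-cocycle $\sigma$.
\begin{itemize}
\item[(a)] $G$ is a countable group of homeomorphisms of a compact metrizable space, and all its rigid stabilizers contain $\F_2$. It preserves a probability measure $\mu$ for which the orbit equivalence relation is hyperfinite, and almost every point is regular and has an infinite orbit.
\item[(b)] $G=K^{(I)}\rtimes\Lambda$, where the countable group $\Lambda$ has a tileable action on the countable set $I$, and $K$ is a countable group in which every finite set commutes with a copy of $\F_2$.
\end{itemize}
\end{proposition}

\begin{proof}
We check the hypotheses of Theorem~\ref{t:twisted} with $H=G$.

(a) Discard an invariant null set so that all points are regular and have infinite orbits, and the orbit relation is an increasing union of finite Borel equivalence relations. Write $[x]_n$ for their classes. Since $\mu$ is invariant,
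\[
\int\frac{\lvert g[x]_n\setminus[x]_n\rvert}{\lvert[x]_n\rvert}\,d\mu(x)=\mu\{x:gx\notin[x]_n\}\to0\qquad\text{for all }g\in G.
\]
Also $\lvert[x]_n\rvert\to\infty$. So for any $S$ and $\delta$, the probability that $[x]_n$ is an $(S,\delta)$-tile tends to one. Let $Y$ be the set of $x$ for which $[x]_n$ is an $(S,\delta)$-tile with at most $N$ elements. Fix $n$ and $N$ with $\mu(Y)\geq3/4$. For $m\geq n$ the proportion of $[x]_m$ that lies in $Y$ has mean $\mu(Y)$. So it is at least $1/2$ with probability at least $1/2$. Given $S'$ and $\delta'$, for large $m$ some such class $F$ is an $(S',\delta')$-tile. It contains at least $\lvert F\rvert/(2N)$ disjoint $(S,\delta)$-tiles with at most $N$ elements each. Thus the action on a suitable countable union of orbits is tileable. Now use Lemma~\ref{l:along}.

(b) Let $G$ act on $I$ through $\Lambda$. Given a finite $S\subseteq G$, choose a copy of $\F_2$ in $K$ that commutes with all $K$-coordinates of all elements of $S$. Let $\iota_i$ place this copy in the coordinate $i$.
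\end{proof}

\subsection*{AI statement}
This paper was written by an AI model.

\end{document}
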